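\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}[1]{\langle #1\rangle}

\title{On recognizing the cores of subgroups of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every subgroup of Thompson's group $F$ has a core, a tree-automaton analogous to the Stallings graph of a subgroup of a free group. We prove that no algorithm decides whether a finite tree-automaton is the core of a subgroup of $F$. From a finite presentation of a group $G$ we construct a finite automaton that is a core exactly when $G$ is trivial, and that accepts a finitely generated subgroup exactly when $G$ is finite. We also prove that equality and isomorphism are undecidable for the subgroups of $F$ accepted by finite tree-automata.
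\end{abstract}

\section*{Introduction}

An element of Thompson's group $F$ is given by two finite binary trees with the same number of leaves~\cite{CFP}. Label both roots by $\rho$, and label the children of each vertex according to the rules
\[
\rho\to\lambda\mu,\qquad \lambda\to\lambda e,\qquad \mu\to e\mu,\qquad e\to ee .
\]
The leaves of any tree with $k+2$ leaves then spell $\lambda e^k\mu$. In general, we say that a set of rules \emph{accepts} a pair of trees if the leaves of both trees spell the same string. So the rules above accept all of $F$. Now consider
\[
\rho\to\lambda\mu,\qquad \lambda\to\lambda x,\qquad \mu\to y\mu,
\]
where vertices labeled $x$ or $y$ may not have children. The string $\lambda x^jy^k\mu$ determines its tree, so these rules accept only the identity.

Such sets of rules are called \emph{tree-automata}, and the subgroups they accept are the \emph{closed} subgroups of $F$. In the other direction, a folding procedure of Guba and Sapir, first published in~\cite{GS17}, assigns to each subgroup $H\le F$ an automaton $\C(H)$, its \emph{core}. The first automaton above is the core of $F$. The second is not the core of any subgroup: it labels both $[0,\frac12]$ and $[0,\frac14]$ by $\lambda$, although no accepted element maps one interval to the other.

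Cores are a main tool in the study of subgroups of $F$. Golan Polak used them to solve the generation problem~\cite{Gol23} and to study maximal subgroups~\cite{Gol25}. The core also determines whether a subgroup contains $[F,F]$~\cite{Gol26b}, and finite presentability is decidable for finitely generated closed subgroups with finitely many dyadic orbits~\cite{Gol26a}. To construct a subgroup by writing down its core, one must know which automata are cores. For free groups the analogous question is settled by inspecting the graph. For $F$ the question goes back to~\cite{Gol23}, and~\cite{Gol25} gives a criterion in terms of an associated semigroup presentation. That criterion involves the word problem of the semigroup, so it is not an algorithm. As far as we know, it has remained open whether an algorithm exists.

This paper makes two contributions. First, we show that no such algorithm exists, even for automata in which every state has children (Theorem~\ref{thm:core}). Second, we show that finite generation, equality and isomorphism are undecidable for closed subgroups given by finite automata (Theorems~\ref{thm:fg} and~\ref{thm:iso}). Both rest on the construction in Section~\ref{sec:strings}, which turns an arbitrary finite group presentation into an automaton whose strings are classified by the elements of the group.

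The closest earlier result is due to Golan Polak and Sapir~\cite{GS25}, who constructed a closed subgroup with decidable membership problem and undecidable conjugacy problem. Section~\ref{sec:relation} explains what more is needed here.

\section{Core automata}\label{sec:core}

For a finite binary word $u$, let $[u]\subseteq[0,1]$ be the interval of numbers that have a binary expansion beginning with $u$. We identify the vertices of a binary tree with binary words. A \emph{tree diagram} is a pair of finite binary trees with leaves $u_1,\dots,u_k$ and $v_1,\dots,v_k$, listed from left to right. It represents the element of $F$ that maps each $[u_i]$ linearly onto $[v_i]$. Each element has a unique reduced diagram, and its other diagrams are obtained by attaching carets to corresponding leaves. We compose maps from right to left.

We say that $f$ \emph{has the pair} $u\mapsto v$ if it maps $[u]$ linearly onto $[v]$. In that case $u=u_ip$ and $v=v_ip$ for some word $p$ and some corresponding leaves $u_i,v_i$ of the reduced diagram.

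\begin{definition}
An \emph{automaton} $\A$ (in full, a rooted tree-automaton) consists of a set of states, a root state $\rho$, and rules $q\to q_0q_1$. No two rules have the same left side or the same right side, and every state is reachable from $\rho$. A state without a rule is a \emph{leaf}.

The digit $i$ leads from $q$ to $q_i$. A binary word $u$ is \emph{readable} if it can be followed from $\rho$, and then $u^\A$ denotes the state reached. An element of $F$ is \emph{accepted} if it has a tree diagram whose leaves are readable and satisfy $u_i^\A=v_i^\A$ for all $i$. We write $D(\A)$ for the set of accepted elements.
\end{definition}

The set $D(\A)$ is a subgroup of $F$; see Lemma~\ref{lem:hom}. Since a rule is determined by its right side, the reduced diagram of an accepted element is accepted. Hence membership in $D(\A)$ is decidable when $\A$ is finite.

To form the core $\C(H)$, take the reduced diagrams of a generating set of $H$. Identify all the roots, and identify corresponding leaves within each diagram. Then fold as long as possible: identify two edges with the same label and the same initial vertex, and identify two vertices with the same ordered pair of children. We use the following facts, which are collected in~\cite[Section~2.2]{Gol26b}.
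\begin{enumerate}
\item[(C1)] $\C(H)$ does not depend on the generating set. It is finite, and can be computed, when a finite generating set is given~\cite{GS17}.
\item[(C2)] $H\le D(\C(H))$. Two words readable in $\C(H)$ reach the same state if and only if some element of $D(\C(H))$ has them as a pair~\cite[Theorem~5.6]{Gol23}, \cite[Lemma~2.19]{Gol25}.
\end{enumerate}
A \emph{core automaton} is an automaton isomorphic to $\C(H)$ for some $H\le F$.

\begin{problem}\label{prob}
Is there an algorithm that decides whether a finite automaton is a core automaton?
\end{problem}

For an automaton $\A$ without leaves, write $u\approx v$ if some element of $D(\A)$ has the pair $u\mapsto v$. This is an equivalence relation on binary words, and $u\approx v$ implies $u^\A=v^\A$. The next lemma reduces our task to describing its classes.

\begin{lemma}\label{lem:classes}
Let $\A$ be an automaton without leaves.
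\begin{enumerate}
\item If $\A$ is a core automaton, then $u^\A=v^\A$ implies $u\approx v$.
\item Suppose that for every nonempty word $u$ there is a nonempty word $w$ with $u\approx uw$. Then every word is readable in $\C(D(\A))$, and two words $u,v$ reach the same state there if and only if $u\approx v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is (C2). For part~(2), put $H=D(\A)$. Sending each vertex $u$ of a reduced diagram to $u^\A$ respects all the identifications that define $\C(H)$. So there is a morphism $\C(H)\to\A$, and therefore $D(\C(H))=H$. By (C2), it remains to show that $\C(H)$ has no leaves.

The hypothesis gives $H\neq1$, so the root is not a leaf. Let $u$ be nonempty and readable in $\C(H)$, and let $f\in H$ have a pair $u\mapsto uw$ with $w$ nonempty. Write $u=u_ip$ and $uw=v_ip$, where $u_i,v_i$ are corresponding leaves of the reduced diagram of $f$. The words $u_i$ and $v_i$ reach the same state of $\C(H)$, so $v_ip$ is readable. Thus $u$ does not end at a leaf.
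\end{proof}

\section{Checking equivalence of strings}\label{sec:strings}

In this section we express $\approx$ in terms of rewriting strings of states. We then construct automata for which this rewriting can be described completely.

\subsection{Derivations}

Fix an automaton $\A$. A \emph{string} is a finite sequence of states. An \emph{expansion} replaces one letter $q$ by the right side $q_0q_1$ of its rule, and a \emph{contraction} does the opposite. A \emph{derivation} is a finite sequence of such steps. We write $P\equiv P'$ if there is a derivation from $P$ to $P'$.

Give the $i$-th letter of a string the interval $[i-1,i]$. Expanding that letter defines a homeomorphism $[0,|P|]\to[0,|P|+1]$. It maps $[i-1,i]$ linearly onto $[i-1,i+1]$ and has slope $1$ elsewhere. The opposite contraction defines the inverse map. Let $\Hom(P,P')$ be the set of composite maps defined by derivations from $P$ to $P'$. Placing two derivations side by side gives an operation
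\[
\oplus\colon \Hom(P,P')\times\Hom(Q,Q')\to\Hom(PQ,P'Q').
\]

The next two lemmas belong to the known correspondence between closed subgroups and diagram groups~\cite{GuS97,Gol25,GS25}. We include their proofs.

\begin{lemma}\label{lem:hom}
$D(\A)=\Hom(\rho,\rho)$.
\end{lemma}

\begin{proof}
A sequence of expansions starting at $\rho$ builds a tree with readable leaves $u_1,\dots,u_k$. It ends at the string $u_1^\A\cdots u_k^\A$ and maps $[u_i]$ linearly onto $[i-1,i]$. So the accepted elements are the maps defined by those derivations from $\rho$ to $\rho$ in which all expansions precede all contractions.

Suppose that a contraction is immediately followed by an expansion. If the expansion acts on the letter just created, the two steps cancel. Otherwise they act on disjoint parts of the string and can be exchanged. Neither change alters the map, and finitely many such changes put all expansions first.
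\end{proof}

Expanding $\rho$ along a readable word $u$ gives a string $L(u)\,u^\A\,R(u)$. Here $L(u)$ lists the states hanging to the left of $u$, and $R(u)$ lists those hanging to the right. The resulting map $\varepsilon_u$ sends $[u]$ linearly onto the interval of the letter $u^\A$.

\begin{lemma}\label{lem:context}
Let $\A$ have no leaves. Then $u\approx v$ if and only if
\[
u^\A=v^\A,\qquad L(u)\equiv L(v),\qquad R(u)\equiv R(v).
\]
Moreover, $L(u)\equiv L(v)$ whenever an element of $D(\A)$ maps the left endpoint of $[u]$ to the left endpoint of $[v]$.
\end{lemma}

\begin{proof}
If the three conditions hold, choose $\alpha\in\Hom(L(u),L(v))$ and $\beta\in\Hom(R(u),R(v))$. The map $\varepsilon_v^{-1}(\alpha\oplus\id\oplus\beta)\varepsilon_u$ lies in $D(\A)$ and has the pair $u\mapsto v$.

Suppose that $f\in D(\A)$ maps the left endpoint of $[u]$ to that of $[v]$. Attach carets to an accepted diagram of $f$ until $u$ is a vertex of the first tree and $v$ is a vertex of the second. The leaves to the left of $u$ correspond to the leaves to the left of $v$. The string they spell is obtained by expansions from both $L(u)$ and $L(v)$, so $L(u)\equiv L(v)$. The same argument applies to right endpoints. Hence $u\approx v$ implies all three conditions.
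\end{proof}

\subsection{The automaton of a group presentation}

Let $G=\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$. By adding new generators together with relators that kill them, we may assume $k\ge1$ and $m\le n$, where $n=2k$. Introduce letters $z_1,\dots,z_n$ standing for $x_1,x_1^{-1},\dots,x_k,x_k^{-1}$, with indices read modulo $n$. Let $\bar z$ be the letter that stands for the inverse of $z$. Regard each $r_i$ as a word in these letters, and let $r_i$ be empty for $m<i\le n$. Put
\[
s_i=z_{i+1}\bar z_{i+1},\qquad t_i=r_i\,\bar z_{i+1}z_{i+1}\qquad(1\le i\le n).
\]
Then $s_i$ begins with $z_{i+1}$, the word $t_i$ ends with $z_{i+1}$, and
\begin{equation}\label{eq:pres}
G\cong\langle z_1,\dots,z_n\mid s_1,\dots,s_n,t_1,\dots,t_n\rangle .
\end{equation}

\begin{definition}
The automaton $\A_G$ has the states $\rho,\lambda,\mu$ and the following \emph{inner} states: $a_i$ and $b_i$ for $1\le i\le n$, and one state $\st p$ for each word $p$ that is a nonempty prefix of some $s_i$ or $t_i$. We write $z_i$ for $\st{z_i}$ and $e$ for $\st{s_1}$. The rules are
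\begin{align*}
\rho&\to\lambda\,\mu, & \lambda&\to\lambda\,e, & \mu&\to e\,\mu,\\
z_i&\to a_i\,b_i, & a_i&\to\st{s_i}\,a_i, & b_i&\to b_i\,\st{t_i},
\end{align*}
together with $\st{pz}\to\st p\,z$ for each state $\st{pz}$ with $p$ nonempty and $z$ a letter. We denote the number of inner states by $N$.
\end{definition}

The automaton depends on the presentation and is computable from it. Every state has a rule, and the right sides are distinct. The root leads to $e$, and every inner state leads to some $z_i$. The word $000$ leads from $z_i$ through $a_i$ and $\st{s_i}$ to $z_{i+1}$. Every inner state can be reached from some $z_i$. So $\A_G$ is an automaton without leaves, and its inner states can all be reached from one another.

We regard the states as the edges of a directed graph with vertices $\mathbf 0,\mathbf 1,o,o_1,\dots,o_n$:
\begin{gather*}
\rho\colon\mathbf 0\to\mathbf 1,\qquad \lambda\colon\mathbf 0\to o,\qquad \mu\colon o\to\mathbf 1,\\
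\st p\colon o\to o,\qquad a_i\colon o\to o_i,\qquad b_i\colon o_i\to o .
\end{gather*}
A \emph{path} is a string that forms a directed path in this graph. Its \emph{value} in $G$ is the product of the values of its letters, where
\[
\val\st p=p,\qquad \val a_i=z_i,\qquad \val b_i=\val\lambda=\val\mu=\val\rho=1 .
\]

\begin{theorem}\label{thm:paths}
Two nonempty paths $P,P'$ satisfy $P\equiv P'$ if and only if they have the same endpoints and the same value.
\end{theorem}

\begin{proof}[Proof of the ``only if'' part]
The two sides of each rule are paths with the same endpoints. They have the same value because $s_i=t_i=1$ in $G$. So each step takes a path to a path and preserves both the endpoints and the value.
\end{proof}

The converse is proved in the next subsection.

\subsection{A standard form for paths}

We first treat words in the letters $z_i$, and then reduce all paths to that case.

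\begin{lemma}\label{lem:group}
If two nonempty words $p,p'$ in $z_1,\dots,z_n$ are equal in $G$, then $p\equiv p'$.
\end{lemma}

\begin{proof}
Let $S$ be the semigroup of nonempty words in $z_1,\dots,z_n$ modulo $\equiv$. Each state $\st p$ expands to the word $p$. Hence
\begin{equation}\label{eq:two}
z_i\equiv a_ib_i\equiv s_ia_ib_i\equiv s_iz_i,
\qquad
z_i\equiv a_ib_i\equiv a_ib_it_i\equiv z_it_i .
\end{equation}
Since $s_i$ begins with $z_{i+1}$, we have $z_i\in z_{i+1}S$. Going around the cycle of indices gives $z_i\in z_jS$ for all $i,j$. Every element of $S$ begins with some $z_i$, so $z_jS=S$ for all $j$. It follows that $gS=S$ for every $g\in S$. The words $t_i$ give $Sg=S$ in the same way. A nonempty semigroup with these two properties is a group.

In this group, \eqref{eq:two} gives $s_i=t_i=1$. By~\eqref{eq:pres} there is a homomorphism $G\to S$ that sends each $z_i$ to its class. This proves the lemma.
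\end{proof}

\begin{lemma}\label{lem:form}
Every nonempty path is equivalent to a path $\alpha\,p\,\omega$, where $p$ is a nonempty word in $z_1,\dots,z_n$ and
\begin{itemize}
\item $\alpha$ is $\lambda$, $b_i$ or empty, according as the path starts at $\mathbf 0$, $o_i$ or $o$;
\item $\omega$ is $\mu$, $a_j$ or empty, according as the path ends at $\mathbf 1$, $o_j$ or $o$.
\end{itemize}
\end{lemma}

\begin{proof}
If the path is $\rho$, expand it. The path can pass through $o_i$ only by a factor $a_ib_i$, which we contract to $z_i$. Then expand each state $\st{p'}$ to the word $p'$. This gives the required form, except that $p$ may be empty. In that case $\alpha$ or $\omega$ is nonempty. Expanding it once inserts a state $\st{p'}$ between $\alpha$ and $\omega$, and we expand that state to $p'$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:paths}]
By Lemma~\ref{lem:form}, two nonempty paths with the same endpoints are equivalent to $\alpha p\omega$ and $\alpha p'\omega$, with the same $\alpha$ and $\omega$. If their values agree, then $p=p'$ in $G$, and Lemma~\ref{lem:group} applies.
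\end{proof}

\subsection{Relationship with earlier constructions}\label{sec:relation}

Diagram groups are defined over arbitrary semigroup presentations~\cite{GuS97}. An automaton is much more restricted, because it has at most one relation for each generator. Golan Polak and Sapir~\cite{GS25} showed that this restriction still leaves room for an unsolvable word problem. For Problem~\ref{prob} we need to encode the triviality problem for groups. The presentations that make that problem undecidable have more relators than generators, and adding free generators to restore the balance would destroy triviality.

The splitting $z_i\to a_ib_i$ removes this obstacle. The states $a_i$ and $b_i$ have one rule each, but inside a path they occur only together. So the single generator $z_i$ carries two relations, as in~\eqref{eq:two}. The other device in Lemma~\ref{lem:group}, arranging the first and last letters of relations so that a semigroup presentation defines a group, is known; compare Campbell, Mitchell and Ru\v{s}kuc~\cite{CMR}.

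\section{Results on closed subgroups}\label{sec:results}

We use the Adian--Rabin construction in the following form~\cite[Section~3]{Mil}. Given a finitely presented group $K$ and a word $w$ in its generators, one can compute a finite presentation of a group $G_w$ such that $G_w$ is trivial if $w=1$ in $K$, and $K$ embeds in $G_w$ otherwise. By the Novikov--Boone theorem we may choose $K$ with unsolvable word problem. Such a group is infinite. Therefore:
\begin{enumerate}
\item[(AR)] No algorithm distinguishes finite presentations of the trivial group from finite presentations of infinite groups.
\end{enumerate}

\subsection{Recognizing cores}

The group $G$ appears in the core of $D(\A_G)$ as the set of states lying over each inner state of $\A_G$.

\begin{lemma}\label{lem:cover}
For $\A=\A_G$, the classes of $\approx$ are the three sets of words that reach $\rho$, $\lambda$ and $\mu$, together with the sets
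\[
U(q,g)=\{u\mid u^\A=q,\ \val L(u)=g\}\qquad(q\text{ inner},\ g\in G).
\]
All these sets are nonempty, and they are the states of $\C(D(\A_G))$. In particular, this core has $3+N|G|$ states.
\end{lemma}

\begin{proof}
Only the empty word reaches $\rho$. The words reaching $\lambda$ are $0^j$ with $j\ge1$. For them $L$ is empty and $R=e^{j-1}\mu\equiv\mu$, so they form one class by Lemma~\ref{lem:context}. The case of $\mu$ is symmetric.

Let $u$ reach an inner state $q$. Then $L(u)$ and $R(u)$ are nonempty paths whose endpoints depend only on $q$, and
\[
\val L(u)\cdot\val q\cdot\val R(u)=\val\rho=1 .
\]
So $q$ and $\val L(u)$ determine $\val R(u)$. By Lemma~\ref{lem:context} and Theorem~\ref{thm:paths}, the class of $u$ is $U(q,\val L(u))$.

We next show that $u$ has a proper extension in each set $U(q',g)$. First extend $u$ by a nonempty word so as to reach some $z_i$. From $z_i$, the word $000$ leads to $z_{i+1}$ and leaves $L$ unchanged. The word $001$ leads to $\bar z_{i+1}$ and appends $z_{i+1}$ to $L$. By combining these moves we can append any word in $z_1,\dots,z_n$ to $L$ and finish at $z_1$. We can therefore give $\val L$ any value in $G$. Finally, follow a fixed word from $z_1$ to $q'$. This multiplies $\val L$ on the right by a fixed element, so every $g$ is attained.

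Thus all the sets are nonempty. Every nonempty word is also equivalent to a proper extension of itself, so Lemma~\ref{lem:classes}(2) gives the description of the core.
\end{proof}

\begin{example}
For $G=\langle x\mid x^2\rangle$ we have $s_1=t_2=z_2z_1$, $s_2=z_1z_2$ and $t_1=z_1^3z_2$. There are seven states $\st p$, so $N=11$. The automaton has $14$ states, while the core of the subgroup it accepts has $25$. For the presentation $\langle x\mid x\rangle$, both have $13$ states.
\end{example}

We can now answer Problem~\ref{prob}.

\begin{theorem}\label{thm:core}
The automaton $\A_G$ is a core automaton if and only if $G$ is trivial. Consequently, it is undecidable whether a finite automaton without leaves is a core automaton.
\end{theorem}

\begin{proof}
If $G$ is trivial, Lemma~\ref{lem:cover} shows that two words reach the same state of $\C(D(\A_G))$ exactly when they reach the same state of $\A_G$. So the two automata are isomorphic.

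If $1\ne g\in G$, choose $u\in U(z_1,1)$ and $v\in U(z_1,g)$. These words reach the same state of $\A_G$, but $u\not\approx v$. By Lemma~\ref{lem:classes}(1), $\A_G$ is not a core automaton. Undecidability follows from (AR).
\end{proof}

The same description shows that the orbits of a single closed subgroup can be undecidable.

\begin{corollary}\label{cor:orbit}
There is a finite automaton $\A$ such that no algorithm decides whether two dyadic rationals lie in the same orbit of $D(\A)$.
\end{corollary}

\begin{proof}
Take $\A=\A_G$, where $G$ has unsolvable word problem. Given a word representing $g\in G$, the proof of Lemma~\ref{lem:cover} computes a word $u\in U(z_1,g)$. Fix $v\in U(z_1,1)$. By Lemma~\ref{lem:context} and Theorem~\ref{thm:paths}, the left endpoints of $[u]$ and $[v]$ lie in the same orbit if and only if $g=1$.
\end{proof}

\subsection{Finite generation}

The ``if'' part of the next theorem is a version, for paths, of the finite generation of diagram groups over finite presentations of finite semigroups, which is due to Guba and Sapir~\cite{GuS97}. We prove it directly.

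\begin{theorem}\label{thm:fg}
The group $D(\A_G)$ is finitely generated if and only if $G$ is finite. Consequently, it is undecidable whether a finite automaton without leaves accepts a finitely generated subgroup of $F$.
\end{theorem}

\begin{proof}
If $D(\A_G)$ is finitely generated, its core is finite by (C1). Then $G$ is finite by Lemma~\ref{lem:cover}.

Conversely, let $G$ be finite. By Theorem~\ref{thm:paths}, there are finitely many equivalence classes of paths, where an empty path forms a class by itself. Choose a shortest representative of each class, and write $\widehat P$ for the representative of $P$. Let $\ell$ be the greatest length of a representative. Note that $\widehat\rho=\rho$.

Below, $M$ denotes a representative ending at $\mathbf 1$, possibly the empty path $\varnothing$. For each state $q$ such that $qM$ is a path, choose $\theta_{q,M}\in\Hom(qM,\widehat{qM})$, with $\theta_{\rho,\varnothing}=\id$. These finitely many choices extend uniquely to maps $\theta_{P,M}\in\Hom(PM,\widehat{PM})$ satisfying
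\begin{equation}\label{eq:theta}
\theta_{\varnothing,M}=\id,\qquad
\theta_{PP',M}=\theta_{P,\widehat{P'M}}\,(\id\oplus\theta_{P',M}).
\end{equation}
When $PM\equiv\rho$ and $\delta\in\Hom(M,M)$, put
\[
h(P,\delta)=\theta_{P,M}\,(\id\oplus\delta)\,\theta_{P,M}^{-1}\in D(\A_G).
\]

By Lemma~\ref{lem:hom}, $D(\A_G)$ is generated by the maps $\theta_{W',\varnothing}\,\sigma\,\theta_{W,\varnothing}^{-1}$, where $W\equiv\rho$ and $\sigma$ is a single expansion from $W=PqR$ to $W'=Pq_0q_1R$. Apply~\eqref{eq:theta} to $W$ and $W'$. The two factors acting on $R$ cancel, because $\sigma$ does not act on $R$. So this generator equals $h(P,\delta)$, where
\[
\delta=\theta_{q_0q_1,\widehat R}\,(\sigma_q\oplus\id)\,\theta_{q,\widehat R}^{-1}\in\Hom(M,M),
\qquad M=\widehat{qR},
\]
and $\sigma_q$ is the expansion of $q$. Only finitely many pairs $(M,\delta)$ arise in this way.

It remains to bound the length of $P$. If $|P|>\ell$, write $P=P_1P_2$ with $|P_1|=\ell+1$, and put $M'=\widehat{P_2M}$. Fix one map $\varphi\in\Hom(P_1,\widehat{P_1})$ for each possible $P_1$, and set
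\[
c=\theta_{\widehat{P_1},M'}\,(\varphi\oplus\id)\,\theta_{P_1,M'}^{-1}\in D(\A_G).
\]
There are finitely many such elements $c$. Let $\delta'=\theta_{P_2,M}(\id\oplus\delta)\theta_{P_2,M}^{-1}$. Then~\eqref{eq:theta} gives
\[
c\,h(P,\delta)\,c^{-1}=c\,h(P_1,\delta')\,c^{-1}=h(\widehat{P_1},\delta')=h(\widehat{P_1}P_2,\delta).
\]
The path $\widehat{P_1}P_2$ is shorter than $P$. By induction, $D(\A_G)$ is generated by the elements $c$ and the finitely many elements $h(P,\delta)$ with $|P|\le\ell$ and $\delta$ as above.

The last assertion of the theorem follows from (AR).
\end{proof}

In particular, if $\A_G$ is a core automaton, then it is the core of a finitely generated subgroup. So it is also undecidable whether a finite automaton is the core of a finitely generated subgroup. This has a quantitative consequence.

\begin{corollary}\label{cor:bound}
There is no computable function $\beta$ with the following property: every core of a finitely generated subgroup that has $j$ states is the core of a subgroup generated by tree diagrams with at most $\beta(j)$ leaves.
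\end{corollary}

\begin{proof}
There are finitely many sets of diagrams with at most $\beta(j)$ leaves. By (C1), we could compute all their cores and compare them with a given automaton with $j$ states. This would decide whether $\A_G$ is a core automaton.
\end{proof}

\subsection{Equality and isomorphism}

Fix a presentation of a group $G$ with unsolvable word problem. Let $w$ be a word in $z_1,\dots,z_n$. After appending copies of $s_1$, we may assume $|w|\ge3$.

We define an automaton $\B_w$. It contains the inner states of $\A_G$ and their rules. It also contains the states $\st p$ for all nonempty prefixes $p$ of $w$, with the rules $\st{pz}\to\st p\,z$. Its remaining rules are
\begin{align*}
\rho&\to\nu\,\mu, & \nu&\to\lambda\,d, & \lambda&\to\lambda\,c, & \mu&\to c\,\mu,\\
c&\to c_0\,y, & c_0&\to x\,e, & d&\to d_0\,y, & d_0&\to x\,\st w,
\end{align*}
where $x$ and $y$ are leaves. The right sides are distinct because $\st w\neq e$. Let $\B'_w$ be obtained by replacing $x$ and $y$, in the rules for $d_0$ and $d$ only, by new leaves $x'$ and $y'$.

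\begin{theorem}\label{thm:iso}
The following statements are equivalent:
\begin{enumerate}
\item $w\ne1$ in $G$;
\item $D(\B_w)=D(\B'_w)$;
\item $D(\B_w)$ and $D(\B'_w)$ are isomorphic;
\item $D(\B_w)$ fixes a point of $(0,1)$.
\end{enumerate}
Consequently, equality, isomorphism and the existence of a fixed point in $(0,1)$ are undecidable for subgroups accepted by finite automata.
\end{theorem}

\begin{proof}
Put $D=D(\B_w)$. Let $I_0=[01]$, and let $I_j=[1^j0]$ and $I_{-j}=[0^{j+1}1]$ for $j\ge1$. These intervals cover $(0,1)$ in the order of their indices. The state of $I_0$ is $d$, and all the others have state $c$. The first quarter of $I_j$ has state $x$, and its right half has state $y$. Its second quarter $J_j$ has state $\st w$ if $j=0$, and state $e$ otherwise.

No other interval has state $x$ or $y$. An element $f\in D$ permutes the intervals with each of these two states and preserves their order. Hence there is an integer $\tau(f)$ with $f(I_j)=I_{j+\tau(f)}$ and $f(J_j)=J_{j+\tau(f)}$ for all $j$. The map $\tau\colon D\to\mathbb Z$ is a homomorphism. Let $D_0$ be its kernel. The automaton $\B'_w$ imposes only the additional condition that the two leaf intervals in $I_0$ are mapped to themselves. So $D(\B'_w)=D_0$.

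We claim that $D\ne D_0$ if and only if $w=1$. Suppose $\tau(f)=j\ne0$. Refine an accepted diagram of $f$, along readable words, until $J_0$ is a vertex of its first tree and $J_j$ is a vertex of its second tree. The leaves below these two vertices spell a common expansion of $\st w$ and $e$. Taking values gives $w=1$. Conversely, suppose $w=1$. Lemma~\ref{lem:group} gives $\st w\equiv e$, and hence $d\equiv c$. Consider the derivation
\[
\rho\equiv\lambda d\mu\equiv\lambda c\mu\equiv\lambda\mu\equiv\lambda c\mu\equiv\lambda d\mu\equiv\rho,
\]
in which we contract $\lambda c$ and then expand $\mu$. Its map sends $I_0$ to $I_{-1}$. This proves the claim.

The group $D_0$ fixes the endpoints of all the $I_j$, whereas an element outside $D_0$ fixes no point of $(0,1)$. So (1), (2) and (4) are equivalent, and they imply (3).

It remains to show that $D\not\cong D_0$ when $D\ne D_0$. First, $\Hom(e,e)$ is nontrivial. Indeed, Theorem~\ref{thm:paths} gives some $\varphi\in\Hom(e,ee)$, and the map $\varphi^{-1}(\id\oplus\varphi^{-1})(\varphi\oplus\id)\varphi$ moves the point $\varphi^{-1}(1)$. So for each $j\ne0$, the elements of $D_0$ supported in $J_j$ form a nontrivial normal subgroup of $D_0$. Each element of $D_0$ has fixed points accumulating at $0$ and at $1$. It is therefore the identity near both ends, and is supported in finitely many $I_j$. Thus every element of $D_0$ centralizes a nontrivial normal subgroup of $D_0$.

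The group $D$ does not have this property. An element $f\in D\setminus D_0$ commutes with no nontrivial element of $D_0$, since it shifts every finite nonempty set of indices to a different set. Suppose that $f$ centralizes a normal subgroup $Z$ of $D$. Then $Z\cap D_0=1$, so $Z$ and $D_0$ commute. As $D_0\ne1$, the preceding observation shows that $Z$ has no element outside $D_0$. Hence $Z=1$.
\end{proof}

\section{Possible extensions}

The construction of $\A_G$ gains one extra relation from each vertex $o_i$. When $G$ is trivial, the vertices $o,o_1,\dots,o_n$ correspond to the orbits of $D(\A_G)$ on the dyadic rationals of $(0,1)$. So the proof does not treat the cores of subgroups that act transitively on these points. An undecidability proof for that case would need either presentations with almost no surplus of relators, or an obstruction that is not detected by values in a group.

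In Theorems~\ref{thm:fg} and~\ref{thm:iso} the input is an automaton, and the groups need not be finitely generated. These theorems therefore do not settle the isomorphism problem for subgroups of $F$ given by finite generating sets. Corollary~\ref{cor:bound} shows one difficulty in passing between the two forms of input.

\section{Concluding remark}

We have answered Problem~\ref{prob} in the negative. Table~\ref{tbl} lists the undecidable properties together with the conditions on $G$ that they encode. Membership of a given element in $D(\A)$ is decidable for every finite automaton $\A$, including all those in the table. Two natural questions remain: whether the cores of subgroups transitive on the dyadic rationals can be recognized, and whether triviality of $D(\A)$ is decidable.

\begin{table}[ht]
\centering
\caption{Undecidable properties of finite tree-automata}\label{tbl}
\medskip
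\begin{tabular}{@{}lll@{}}
\toprule
Property & Equivalent condition & Reference\\
\midrule
$\A_G$ is a core automaton & $G$ is trivial & Theorem~\ref{thm:core}\\
$D(\A_G)$ is finitely generated & $G$ is finite & Theorem~\ref{thm:fg}\\
$D(\B_w)=D(\B'_w)$ & $w\ne1$ in $G$ & Theorem~\ref{thm:iso}\\
$D(\B_w)\cong D(\B'_w)$ & $w\ne1$ in $G$ & Theorem~\ref{thm:iso}\\
$D(\B_w)$ fixes a point of $(0,1)$ & $w\ne1$ in $G$ & Theorem~\ref{thm:iso}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
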